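\documentclass{amsart}

\usepackage{hyperref}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\RiemannSphere}{\widehat{\mathbb{C}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\DeclareMathOperator{\Cpc}{Cap}
\DeclareMathOperator{\cpc}{cap}

\begin{document}

\title{Entire conformal models and logarithmic capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study which meromorphic functions $f$ on the open unit disk are conformally equivalent to the restriction of a function meromorphic in the plane. It is necessary that every radius, outside a set of logarithmic capacity zero, end in a univalent sheet of $f$. We prove that this is also sufficient when the images of these sheets have almost everywhere locally connected complements, and that the model can then be chosen with no zeros or poles besides those of $f$. A bounded two-valent example shows that the connectedness assumption cannot be dropped. As an application, we prove that a function in the disk algebra has an entire conformal model if and only if it is locally univalent at quasi-every point of the circle.
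\end{abstract}

\maketitle

This paper grew out of the following theorem, and of the question of what remains of it when nothing is assumed on the unit circle $\TT$.

\begin{theorem}
\label{ThmLS}
If $f$ is holomorphic near the closure of the unit disk $\DD$, then $f=p\circ\phi$ on $\DD$ for some polynomial $p$ and some univalent function $\phi:\DD\to\CC$.
\end{theorem}

Whenever $f=F\circ\phi$ with $\phi:\DD\to\CC$ univalent and $F$ meromorphic in $\CC$, we call $F$ a \textit{conformal model} for $f$.

For finite Blaschke products, Theorem \ref{ThmLS} goes back to the work of Ebenfelt, Khavinson and Shapiro \cite{EKS} on fingerprints of lemniscates. The general case was conjectured by Richards and proved by Lowther and Speyer, whose argument is reproduced in \cite[Section 4]{RIS}. A second proof is in \cite{RI}. Richards and Younsi \cite{RY} used welding to treat functions meromorphic near $\overline{\DD}$ which cover a Jordan curve on $\TT$. Their rational model has the smallest possible degree, and all of its finite zeros and poles lie in $\phi(\DD)$. They also showed that a two-valent function may require a polynomial model of arbitrarily large degree.

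In all of these results $f$ is analytic across $\TT$. A function on the open disk may take a value infinitely often, so that transcendental models have to be allowed. The question then becomes: which simply connected Riemann surfaces spread over the sphere can be enlarged to parabolic ones? It turns out that the answer is governed by logarithmic capacity.

\begin{definition}
Let $f$ be a non-constant meromorphic function on a Riemann surface. A \textit{sheet} of $f$ over an open disk $B\subset\CC$ is a component $U$ of $f^{-1}(B)$ on which $f$ is injective. A curve $\gamma$ defined on $[0,1)$ \textit{ends in} $U$ if $\gamma(t)\in U$ for $t$ near $1$ and $f(\gamma(t))$ converges to a point of $B$.
\end{definition}

\begin{definition}
An open subset $G$ of a Riemann surface $W$ is \textit{tame} in $W$ if $X:=W\setminus G$ is connected im kleinen at almost every $x\in X$, with respect to area. This means that for each neighborhood $N$ of $x$, the component of $X\cap N$ containing $x$ is a neighborhood of $x$ in $X$. A sheet $U$ over $B$ is \textit{tame} if $f(U)$ is tame in $B$.
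\end{definition}

For instance, $G$ is tame if its boundary has area zero or if its complement is locally connected. As usual, \textit{quasi-every} means outside a subset of $\TT$ of logarithmic capacity zero. We can now state the main result.

\begin{theorem}
\label{MainThm}
Let $f$ be a non-constant meromorphic function on $\DD$.
\begin{enumerate}[\rm(i)]
\item If $f$ has a conformal model, then quasi-every radius ends in a sheet of $f$.
\item If quasi-every radius ends in a tame sheet of $f$, then there are a univalent function $\phi:\DD\to\CC$ and a function $F$ meromorphic in $\CC$ such that
$$f=F\circ\phi$$
on $\DD$, and every zero and every pole of $F$ belongs to $\phi(\DD)$. In particular, $F$ is entire if $f$ is holomorphic.
\end{enumerate}
\end{theorem}

No bound on the growth or on the valence of $f$ is assumed. The function need not continue analytically across any point of $\TT$, and the exceptional radii may be dense.

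Transcendental models of another kind were constructed by Bishop \cite{BIS2}. There the functions to be modeled are exponentials of conformal maps onto a half-plane, and the aim is to control the shapes of the tracts and the singular values. Our proof combines the gluing method of \cite{RY} and the approximation argument of Lowther and Speyer with two classical tools: the Carath\'eodory--Koebe square root algorithm, and the use of equilibrium potentials to send sets of small capacity far away, as in \cite{BIS1}.

Section 1 is devoted to the proof of Theorem \ref{MainThm}. In Section 2 we construct a bounded two-valent function which satisfies the condition in (i) and has no model at all. Thus the word ``tame'' cannot be deleted from (ii), and we do not obtain a criterion for functions whose sheets fail to be tame. In Section 3 we turn to situations where tameness is automatic. We characterize the functions in the disk algebra that have an entire model, and the closed subsets of $\TT$ on which arbitrary singularities can be allowed.

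\section{Proof of Theorem \ref{MainThm}}

We write $\Delta_r:=\{|w|<r\}$. For $E\subset\TT$, let $\cpc E$ be the outer logarithmic capacity and put $\Cpc E:=1/\log(2/\cpc E)$. The set function $\Cpc$ is countably subadditive. A curve in a Riemann surface is \textit{divergent} if it eventually leaves every compact set, and \textit{almost every} curve means every curve outside a family of modulus zero.

\subsection{Preliminaries}

By a \textit{Dirichlet function} we mean a locally Lipschitz function with finite Dirichlet integral. Such a function has a limit along almost every divergent curve. We shall use the following standard facts.

\begin{enumerate}[(A)]
\item Given countably many Dirichlet functions on $\DD$ and $\epsilon>0$, there is a compact set $K\subset\TT$ with $\Cpc(\TT\setminus K)<\epsilon$ such that each of them extends continuously to $\{t\zeta:\zeta\in K,\ 0\le t\le1\}$. In particular, radial limits $u(\zeta)$ exist quasi-everywhere.
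\item If $u$ is a Dirichlet function on $\DD$, then $\{\zeta\in\TT:u(\zeta)=0\}$ has capacity zero if and only if the divergent curves along which $u\to0$ have modulus zero.
\item If $g$ is holomorphic on $\DD$ and $g(0)=0$, then
$$\Cpc\{\zeta\in\TT:|g(\zeta)|>t\}\le Ct^{-2}\int_\DD|g'|^2,$$
where $C$ is an absolute constant.
\item If univalent functions $g_n$ on $\DD$ converge locally uniformly to a bounded univalent function $g$, and the upper limit of the areas of $g_n(\DD)$ is at most the area of $g(\DD)$, then $\int_\DD|g_n'-g'|^2\to0$.
\end{enumerate}

For (A), extend the functions to quasicontinuous Sobolev functions on $\CC$ \cite[Chapter 6]{AH}. They are all continuous off an open set of small capacity. The radial projection of the part of this set in $\{1/2\le|z|\le1\}$ also has small capacity, because the projection is Lipschitz. For (B), note that almost every divergent curve has an endpoint on $\TT$, and that the extended function is continuous on the closed curve \cite{FUG}. It remains to apply Pfluger's theorem \cite[Chapter 9]{POM}, by which the curves ending on a Borel subset of $\TT$ have modulus zero exactly when that subset has capacity zero. Statement (C) is Beurling's weak-type inequality \cite[Chapter 3]{EKMR}. In (D), the derivatives converge weakly in $L^2$ and their norms converge.

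\begin{lemma}
\label{LemCurves}
Let $f$ be a non-constant meromorphic function on $\DD$. Then quasi-every radius ends in a sheet if and only if almost every divergent curve does. In that case, for every finite set $Z\subset\RiemannSphere$, quasi-every radius ends in a sheet over a disk with rational center and radius which is disjoint from $Z$. The same statements hold with tame sheets in place of sheets.
\end{lemma}

The proof uses the following elementary property of tameness. Note also that tameness is local, and is preserved under preimages by non-constant holomorphic maps.

\begin{lemma}
\label{LemTame}
If $G$ is tame in $W$ and $W'\subset W$ is open, then every union $G'$ of components of $G\cap W'$ is tame in $W'$.
\end{lemma}

\begin{proof}
Put $X:=W\setminus G$ and $X':=W'\setminus G'$. The points of $X'\setminus X$ are interior to $X'$. Suppose that $X$ is connected im kleinen at $x\in X\cap W'$, and let $y\in X'$ be close to $x$. In a local coordinate, the segment from $y$ to $x$ stays in $X'$ until it first meets $X$. This meeting point is joined to $x$ by a small connected subset of $X$. Hence $X'$ is connected im kleinen at $x$.
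\end{proof}

\begin{proof}[Proof of Lemma \ref{LemCurves}]
For a sheet $U$ over $B$, define
$$\chi_U:=\operatorname{dist}(f,\partial B)\ \text{ on } U,\qquad \chi_U:=0\ \text{ on }\DD\setminus U.$$
Since $f$ is injective on $U$, both $\chi_U$ and $\chi_Uf$, extended by zero, are Dirichlet functions. Let $\mathcal U$ be any countable family of sheets. Choose $c_U>0$ so small that $u:=\sum_{U\in\mathcal U}c_U\chi_U$ converges uniformly and is a Dirichlet function. Along quasi-every radius and almost every divergent curve, all of the functions $\chi_U$ and $\chi_Uf$ have limits. Such a curve ends in a member of $\mathcal U$ precisely when the limit of $u$ is positive. By (B), this happens for quasi-every radius if and only if it happens for almost every divergent curve.

Now suppose that a curve ends in a sheet over $B$, with limit $w$. Then it ends in a sheet over every smaller disk containing $w$, and tameness is inherited by Lemma \ref{LemTame}. So we may restrict attention to the countable family of sheets over rational disks. The curves ending in a given sheet with limit in $Z$ have modulus zero, being conformal images of plane curves that converge to finitely many points. We may therefore discard the disks that meet $Z$.
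\end{proof}

The next lemma is the approximation argument of Lowther and Speyer \cite[Section 4]{RIS}, modified so as not to create zeros or poles.

\begin{lemma}
\label{LemLS}
Let $L\subset\CC$ be a continuum with connected complement, and let $G$ be meromorphic and non-constant near $L$. Then there are functions $P_k$ meromorphic in $\CC$ and univalent functions $\theta_k$, converging uniformly to the identity on a neighborhood of $L$, such that $G=P_k\circ\theta_k$. The zeros and poles of $P_k$ are exactly those of $G$ in $L$, and they are fixed by $\theta_k$.
\end{lemma}

\begin{proof}
Near a closed Jordan neighborhood of $L$ we can write $G=qe^h$, where $h$ is holomorphic and $q$ is rational with all of its finite zeros and poles in $L$. By Runge's theorem and interpolation, there are polynomials $h_k\to h$ which agree with $h$, at each critical point of $G$ in $L$, to an order exceeding the local degree of $G$. Put $P_k:=qe^{h_k}$.

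Let $c\in L$ and let $d$ be the local degree of $G$ at $c$. There are local coordinates $g$ and $g_k\to g$ near $c$ such that
$$G=G(c)+g^d,\qquad P_k=G(c)+g_k^d,$$
or $G=g^{-d}$ and $P_k=g_k^{-d}$ if $c$ is a pole. On a small disk about $c$, the maps $g_k^{-1}\circ g$ solve $G=P_k\circ\theta_k$ and tend to the identity. They fix $c$ if $c$ is a zero or a pole. Cover $L$ by finitely many such disks. For large $k$, the solutions on two overlapping disks agree near a non-critical point of the overlap, hence on the whole overlap. The resulting maps $\theta_k$ tend to the identity near $L$, so they are eventually univalent on a fixed smaller neighborhood.
\end{proof}

We shall enlarge surfaces by the following \textit{gluing}. Let $f$ and $P$ be meromorphic on simply connected Riemann surfaces $S$ and $N$. Let $A\subset S$ be a domain and let $j:A\to N$ be injective and holomorphic, with $f=P\circ j$. Assume that $j(z)$ leaves every compact subset of $N$ as $z$ tends to a boundary point of $A$ in $S$. Then the graph of $j$ is closed, so the space obtained from $S\sqcup N$ by identifying $z$ with $j(z)$ is Hausdorff. It is a Riemann surface, simply connected by van Kampen's theorem, on which $f$ and $P$ define a single meromorphic function.

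\subsection{Necessity}

Let $f=F\circ\phi$. Since $\phi(\DD)$ has finite spherical area, $\phi$ has a limit $a\in\RiemannSphere$ along almost every divergent curve $\gamma$. For almost every $\gamma$, the point $a$ avoids the countable set formed by $\infty$ and the poles and critical points of $F$. Choose a disk $B$ about $F(a)$ such that $F$ is injective on the component of $F^{-1}(B)$ containing $a$. Then the component of $f^{-1}(B)$ containing a tail of $\gamma$ is a sheet. Part (i) now follows from Lemma \ref{LemCurves}.

\subsection{Absorbing most of the boundary}

We turn to part (ii). Call a function \textit{admissible} if almost every divergent curve ends in a tame sheet. This property is conformally invariant, and by Lemma \ref{LemCurves} it is our hypothesis on $f$. An \textit{extension} of $f$ will always mean a meromorphic continuation of $f$ to a simply connected Riemann surface containing $\DD$, \emph{with no zeros or poles outside $\DD$}. We have to find an extension to a surface which is conformally the plane or the sphere.

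The construction stops as soon as such an extension appears. In the next three statements we may therefore assume that $f$ is admissible and that all of its extensions live on conformal disks.

\begin{lemma}
\label{LemAbsorb}
Let $\epsilon>0$. Then $f=F\circ\phi$, where $F$ is meromorphic on $\DD$ and $\phi:\DD\to\DD$ is univalent with $\phi(0)=0$. The domain $\Omega:=\phi(\DD)$ is tame in $\DD$ and contains all zeros and poles of $F$, and
$$\Cpc\{\zeta\in\TT:|\phi(\zeta)|\ge r_0\}<\epsilon$$
for some $r_0<1$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the family of tame sheets over rational disks which contain neither $0$ nor $f(0)$. By Lemma \ref{LemCurves} and (A), there is a compact set $K$ with $\Cpc(\TT\setminus K)<\epsilon/2$ such that every radius to $K$ ends in a member of $\mathcal U$, and all of the functions $\chi_U$, $\chi_Uf$ are continuous on the union of these closed radii. By compactness there are $t>0$ and a finite subfamily such that each $\zeta\in K$ satisfies $\chi_U(\zeta)>3t$ for one of its members.

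Let $\delta>0$ be small. After deleting finitely many very short open arcs from $K$, we can cover it by finitely many disjoint closed arcs $I_i$ with endpoints in $K$ and lengths $0<|I_i|<\delta$. By uniform continuity, for each $i$ there is a sheet $U_i$ of the subfamily, over a disk $B_i$, such that
$$\chi_{U_i}(\rho\zeta)>2t\qquad(\zeta\in K\cap I_i,\ 1-2\delta\le\rho\le1).$$
The Dirichlet integral of $\chi_{U_i}$ over $\{|z|>1-2\delta\}$ is small. By the Cauchy--Schwarz inequality, there is $\rho_i\in(1-2|I_i|,1-|I_i|)$ such that $\chi_{U_i}$ oscillates by less than $t$ on the arc $\rho_iI_i$. Let $Q_i$ be the open box between $\rho_iI_i$ and $I_i$. Then the crosscut $\beta_i:=\partial Q_i\cap\DD$ lies in $U_i$, and $f$ has a limit at each of its two ends.

We claim that $A_i:=U_i\cap Q_i$ is a simply connected domain. It is connected, since each of its points can be joined within it to a one-sided collar of $\beta_i$. Let $J\subset A_i$ be a Jordan curve. One of the two components of $U_i\setminus J$ is mapped by $f$ into the inside of $f(J)$. As $f$ maps $\partial U_i\cap\DD$ into $\partial B_i$, this component has no boundary points in $\DD\setminus J$, so it is a full component of $\DD\setminus J$. It is not the outer one, because $0\notin U_i$. This proves the claim.

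Let $N_i$ be the universal cover of the component of $B_i\setminus\overline{f(\beta_i)}$ containing $f(A_i)$. Lift $f|_{A_i}$ to $N_i$, and glue $N_i$ to $\DD$ along this lift. This is allowed since $f$ maps $\partial A_i\cap\DD$ into $\partial B_i\cup f(\beta_i)$. The $A_i$ are disjoint, so we can do this for all $i$. Because $0\notin B_i$, we obtain an extension $F$ of $f$ to a surface $W$. By Lemma \ref{LemTame}, $\DD$ is tame in $W$. Identify $W$ with the unit disk so that the inclusion becomes a univalent map $\phi$ fixing $0$.

If $\zeta\in K$ is interior to $I_i$, then the radius to $\zeta$ eventually lies in $A_i$, and $f$ tends along it to a point of $B_i\setminus f(U_i)$. By Lemma \ref{LemCurves}, for quasi-every $\zeta$ this point is not one of the two ends of $f(\beta_i)$. The radius then converges in $N_i$. Thus $|\phi|<1$ quasi-everywhere on $K$. By (A), there is a compact set $K'\subset K$ with $\Cpc(\TT\setminus K')<\epsilon$ on which $|\phi|$ is continuous and less than $1$. Any $r_0\in(\max_{K'}|\phi|,1)$ has the required property.
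\end{proof}

\subsection{A model on a large disk}

\begin{proposition}
\label{PropDisk}
There are a domain $A\subset\DD$ containing $0$, a univalent function $\pi:A\to\Delta_{16}$ and a function $P$ meromorphic in $\CC$ such that:
\begin{enumerate}[\rm(a)]
\item $f=P\circ\pi$ on $A$, $\pi(0)=0$ and $|\pi'(0)|\le2$;
\item $|\pi(z)|\to16$ as $z$ tends to a point of $\partial A\cap\DD$, and $\pi$ is holomorphic near such points;
\item $\pi(A)$ is tame in $\Delta_{16}$;
\item if $w\in\Delta_{16}$ is a zero or a pole of $P$, then $[0,w]\subset\pi(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\epsilon$ so small that $\Cpc E<3\epsilon$ implies $(\cpc E)^{2}<1/32$, and apply Lemma \ref{LemAbsorb}. If $\Omega\subset\Delta_r$ for some $r<1$, then Lemma \ref{LemLS} with $L=\overline{\Delta_r}$ gives an extension of $f$ to the plane, which we have excluded. Hence every component $Y$ of $\Omega\cap\Delta_r$ has a \textit{free arc}. By this we mean an open arc of $\partial\Delta_r$ near each point of which $Y$ coincides with $\Delta_r$. There may be infinitely many such arcs, and the first step is to merge them into finitely many.

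\smallskip
\textit{Step 1.} Let $\Omega_r$ be the component of $\Omega\cap\Delta_r$ containing $0$. All Riemann maps below fix $0$ and have derivative there with the same argument as $\phi'(0)$. By (D), the Riemann map $\sigma_\infty:\DD\to\Omega_r$ tends to $\phi$ in Dirichlet norm as $r\to1$. Fix $r>(1+r_0)/2$ such that this distance is small and $F$ has no zero or pole on $\partial\Delta_r$.

Put $X:=\Delta_r\setminus\Omega_r$. Since $\Omega_r$ is tame, almost every point of $X$ lies in the relative interior of its component, and only countably many components have non-empty relative interior. List these as $X_1,X_2,\dots$, together with the components through a countable dense subset of $X$. The closure of each $X_j$ meets $\partial\Delta_r$, because $\Omega_r$ is simply connected. So the component $\Omega^k$ of $\Delta_r\setminus(X_1\cup\dots\cup X_k)$ containing $\Omega_r$ is simply connected. These domains decrease, their kernel is $\Omega_r$, and their areas tend to that of $\Omega_r$. By the kernel theorem and (D), their Riemann maps tend to $\sigma_\infty$ in Dirichlet norm.

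Fix a large $k$ and let $\sigma:\DD\to\Omega^k$ be the Riemann map. With $r$ and $k$ chosen in this way, $\sigma'(0)/\phi'(0)$ is close to $1$ and (C) gives
\begin{equation}
\label{EqCap}
\Cpc\{\zeta\in\TT:|\sigma(\zeta)|=r\}<2\epsilon.
\end{equation}
Since $F$ has finitely many zeros and poles in $\Delta_r$, we can arrange two more properties.
\begin{itemize}
\item Each component of $\Omega\cap\Delta_r$ other than $\Omega_r$ which contains a zero or a pole is disjoint from $\Omega^k$.
\item For some $s_0<1$, the set $\sigma(\overline{\Delta_{s_0}})$ lies in $\Omega_r$ and contains all zeros and poles of $F$ in $\Omega_r$.
\end{itemize}

We claim that $\Omega^k$ has at most $k$ maximal free arcs. Indeed, take points on $m\ge2$ different ones and join them to $0$ by arcs in $\Omega^k$ which meet only at $0$. This divides $\Delta_r$ into $m$ sectors. Each sector contains one of $X_1,\dots,X_k$, since otherwise its circular side would be free and would connect two of the chosen arcs. Thus $m\le k$.

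By reflection, the free arcs correspond under $\sigma$ to finitely many open arcs of $\TT$. Let $E$ be the closure of their union. Then $\Cpc E<2\epsilon$ by \eqref{EqCap}. Put
$$D:=\phi^{-1}(\Omega_r),\qquad\tau:=\sigma^{-1}\circ\phi:D\to\DD.$$
The map $\tau$ extends continuously to $\partial D\cap\DD$, where it takes values in $E$.

\smallskip
\textit{Step 2.} Let $E'$ be a finite union of closed arcs containing $E$ in its interior, with $\Cpc E'<3\epsilon$. Let $\mu$ be its equilibrium measure, and define
$$\psi_0(z):=z\exp\left(2\int\log\frac1{1-\overline\zeta z}\,d\mu(\zeta)\right).$$
Then $\operatorname{Re}(z\psi_0'/\psi_0)>0$, so $\psi_0$ is univalent and starlike. Its modulus is continuous on $\overline\DD$ and equals $(\cpc E')^{-2}>32$ on $E'$. For $s$ close to $1$, the function $\psi(z):=\psi_0(sz)/s$ is therefore univalent near $\overline\DD$ and satisfies $|\psi|>32$ near $E'$.

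The Carath\'eodory--Koebe algorithm \cite[Appendix to Chapter 8]{REM} provides finite Blaschke products $b_n$ and univalent maps $\omega_n:\DD\to\DD$, fixing $0$ and converging locally uniformly to the identity, such that
$$\sigma=r\,b_n\circ\omega_n.$$
By (D), the convergence holds in Dirichlet norm. Along a subsequence it is thus uniform on almost every radius. So we can find finitely many crosscuts near $E'$, each made of two radial segments and a circular arc, which separate $0$ from a neighborhood of $E$ and on which $|\psi\circ\omega_n|>24$ for large $n$. Fix such an $n$, and put
$$G:=F\circ(rb_n)\circ\psi^{-1}.$$
This function is meromorphic near $\psi(\overline\DD)$. Let $L_0$ be the union of $\overline{\omega_n(\DD)}$ with the bounded components of its complement, and let $L:=\psi(L_0)$.

\smallskip
\textit{Step 3.} We claim that the zeros and poles of $G$ in $L$ all lie in $\psi(\omega_n(\overline{\Delta_{s_0}}))$. Suppose that $x\in L_0$ and that $y:=rb_n(x)$ is a zero or a pole of $F$. Let $Y$ be $\Omega^k$ if $y\in\Omega_r$, and the component of $\Omega\cap\Delta_r$ containing $y$ otherwise. The component $\widetilde Y$ of $(rb_n)^{-1}(Y)$ containing $x$ is mapped properly onto $Y$, so it has a free arc on $\TT$. If $\widetilde Y$ were disjoint from $\omega_n(\DD)$, it would join $x$ to $\infty$ outside $\overline{\omega_n(\DD)}$, which is impossible as $x\in L_0$. Hence $Y$ meets $\Omega^k$, which forces $y\in\Omega_r$ and $Y=\Omega^k$. Since $\omega_n(\DD)$ is itself a component of $(rb_n)^{-1}(\Omega^k)$, we get $\widetilde Y=\omega_n(\DD)$. The claim now follows from the choice of $s_0$.

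Apply Lemma \ref{LemLS} to write $G=P\circ\theta$ near $L$, and put $\Psi:=\theta\circ\psi\circ\omega_n$. Then
$$f=P\circ\Psi\circ\tau\quad\text{on }D.$$
If $n$ is large and $\theta$ is close to the identity, then $|\Psi|>16$ on the crosscuts, $\Psi$ is starlike on $\overline{\Delta_{s_0}}$, and $|(\Psi\circ\tau)'(0)|\le2$. Let $\pi:=\Psi\circ\tau$ and let $A$ be the component of $\{z\in D:|\pi(z)|<16\}$ containing $0$.

Property (a) is clear. The crosscuts keep $\tau(A)$ away from $E$, so $\partial A\cap\DD\subset D$, which gives (b). For (c), the function $H:=(rb_n)\circ\psi^{-1}\circ\theta^{-1}$ is holomorphic near $\overline{\pi(D)}$, and $H\circ\pi=\phi$. So $\pi(D)$ is a component of $H^{-1}(\Omega_r)$, and $\pi(A)$ is a component of $\pi(D)\cap\Delta_{16}$. As $\Omega_r$ is tame in $\CC$, Lemma \ref{LemTame} applies. Finally, the zeros and poles of $P$ lie in the starlike set $\Psi(\overline{\Delta_{s_0}})\subset\pi(D)$, which gives (d).
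\end{proof}

\subsection{The iteration}

It remains to attach part of this model to $\DD$ without losing admissibility.

\begin{lemma}
\label{LemStep}
There are an admissible extension $f_1$ of $f$ to a surface $S$ and an injective holomorphic map $\iota:\DD\to S$ such that $\iota(0)=0$ and $|\iota'(0)|\ge2$, the derivative being taken in the original coordinate of $\DD\subset S$.
\end{lemma}

\begin{proof}
Let $A$, $\pi$ and $P$ be as in Proposition \ref{PropDisk}. Let $A_0$ be the component of $\pi^{-1}(\Delta_8)$ containing $0$, and let $V$ be the union of $\pi(A_0)\cup\Delta_4$ with the bounded components of its complement. Then $V\subset\Delta_8$ is a simply connected domain. Glue $V$ to $\DD$ along $\pi|_{A_0}$, and call the resulting surface and function $S$ and $f_1$. By (d), the zeros and poles of $P$ in $V$ lie in $\pi(A_0)$, so $f_1$ is an extension. By (a), the map $\iota(z):=4z\in V$ has the stated properties.

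We must check that $f_1$ is admissible. Let $Y:=A\cup V\subset S$, and extend $\pi$ to $Y$ by the identity on $V$. This map is at most two-to-one. We first show:

\smallskip
$(*)$ \textit{Each $w\in\Delta_{16}$ is the center of a disk $N$ such that $\pi$ is injective, with image tame in $N$, on every component of $\pi^{-1}(N)$.}
\smallskip

Observe that if an open set $G\supset\pi(A_0)$ is tame in $\Delta_{16}$, then so is $G\cup V$. Indeed, if $x\notin G\cup V$ and $|x|>4$, then a small connected set through $x$ which avoids $G$ also avoids $\pi(A_0)\cup\Delta_4$, hence $V$. In particular, $V$ and $\pi(A)\cup V$ are tame.

If $|w|<8$, then $(*)$ holds because the components of $\pi^{-1}(\Delta_8)$ are $V$ and subdomains of $A$. If $|w|\ge8$, take $N\subset\Delta_{16}\setminus\overline{\Delta_4}$ and consider
$$Z:=\{z\in A\setminus A_0:\pi(z)\in V\cap N\}.$$
For $z\in Z$, the point $\pi(z)$ lies in a bounded component $M$ of the complement of $\pi(A_0)\cup\Delta_4$, and $M$ is a compact subset of $\Delta_8$. Follow a path in $A\cap\pi^{-1}(N)$ starting at $z$. As long as $|\pi|<8$, it cannot enter $A_0$, so its image stays in $M$. By compactness, the image never leaves $M$. Thus $Z$ is a union of components of $A\cap\pi^{-1}(N)$, and it is open and closed in $\pi^{-1}(N)$. The map $\pi$ is injective on $Z$, and it maps $\pi^{-1}(N)\setminus Z$ injectively onto $(\pi(A)\cup V)\cap N$. Together with Lemma \ref{LemTame}, this proves $(*)$.

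Now let $\chi:=16-|\pi|$ on $Y$ and $\chi:=0$ elsewhere. By (b), $\chi$ and $\chi\pi$ are Dirichlet functions on $S$, so they have limits along almost every divergent curve $\gamma$.

Suppose that the limit of $\chi$ is positive. Then $\pi\circ\gamma$ converges to some $w\in\Delta_{16}$. Since $\pi$ is at most two-to-one, for almost every such $\gamma$ the point $w$ is neither a pole nor a critical point of $P$. By $(*)$, $\gamma$ then ends in a tame sheet of $f_1$ over a small disk about $P(w)$.

Suppose next that the limit of $\chi$ is zero. Then a tail of $\gamma$ is a divergent curve in $\DD$ on which $\chi<4$. For almost every such $\gamma$, this tail ends in a tame sheet of $f$, which we may take over an arbitrarily small disk $B$. Any path in $S$ from the tail to $V$ has a subpath in $Y$ whose image under $\pi$ crosses $\{8\le|w|\le12\}$. As $P$ is non-constant, the image of the path under $f_1$ has spherical diameter bounded below by a positive constant. So for small $B$, the component of $f_1^{-1}(B)$ containing the tail does not meet $V$. It therefore coincides with the sheet of $f$.
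\end{proof}

\begin{proof}[End of the proof of Theorem \ref{MainThm}]
Uniformize $S$ with the base point at $0$, apply Lemma \ref{LemStep} to $f_1$, and continue. Unless the process stops, we obtain extensions of $f$ to conformal disks
$$\DD\subset S_1\subset S_2\subset\cdots,$$
where $S_n$ has conformal radius at least $2^n$ at $0$. Their union is a non-compact simply connected Riemann surface, and by Schwarz's lemma it is not a disk. By the uniformization theorem we may identify it with $\CC$. The extensions combine to a function $F$ meromorphic in $\CC$, and the inclusion of $\DD$ becomes a univalent function $\phi$ with $f=F\circ\phi$. No zero or pole has been added at any stage.
\end{proof}

\begin{remark}
Only the values $0$ and $\infty$ are confined to $\phi(\DD)$. One cannot add an arbitrary third value in general: if $f$ omits all three, then $F$ would be constant by Picard's theorem.
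\end{remark}

\section{A two-valent function with no conformal model}

Tameness was used in Step 1 of Proposition \ref{PropDisk}, to rule out a family of very thin complementary pieces with positive total area. Such a family can really prevent the existence of a model. The following result may also be viewed as an open disk counterpart of the two-valent examples in \cite[Section 2]{RY}.

\begin{theorem}
\label{ThmExample}
There is a bounded holomorphic function on $\DD$, taking each value at most twice, such that quasi-every radius ends in a sheet, but which has no conformal model.
\end{theorem}

We need the star theorem of Gross \cite{GRO}: if $F$ is meromorphic in $\CC$, then every holomorphic branch of $F^{-1}$ near a point can be continued analytically along almost every ray from that point.

\begin{proof}
Let $C\subset\TT$ be a Cantor set of positive length, with complementary arcs $I_j$. Let $\zeta_j$ be the midpoint of $I_j$, and put
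$$T_j:=\{t\zeta:\zeta\in I_j,\ 1<t<2\},\qquad c_j:=(2-\delta_j)\zeta_j.$$
Here $\delta_j\to0$ is chosen so that
$$\Lambda_j:=\Delta_2\cap\{|w-c_j|<2\delta_j\}\subset T_j\cap\{|w|>3/2\}.$$
Let $S_0$ be the starlike domain obtained from $\Delta_2$ by removing the segments $[\zeta,2\zeta)$ for $\zeta\in C$ and the segments $[c_j,2\zeta_j)$. For each $j$, glue to $S_0$ the double cover of $\Lambda_j$ branched at $c_j$, along a lift of $\Lambda_j\cap S_0$. We obtain a simply connected Riemann surface $S$ with a projection $p:S\to\Delta_2$. This projection is at most two-to-one and has a critical point $\widetilde c_j$ over each $c_j$. Since $p$ is bounded, $S$ is conformally a disk. Let $f$ be $p$ in the coordinate of that disk.

Along almost every divergent curve, $p$ has a limit $w$, and $w$ is not one of the points $c_j$. If $|w|\le1$, then $p$ is injective over a small disk about $w$. If $|w|>1$, then a tail of the curve lies over a single $T_j$. The part of $S$ over $T_j$ is a component of $\{|p|>1\}$, and it embeds in the Riemann surface of $\sqrt{w-c_j}$. So $p$ is injective on the component containing the tail over a small disk which avoids $c_j$. In both cases the curve ends in a sheet. By Lemma \ref{LemCurves}, the same is true for quasi-every radius.

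Assume that $p=F\circ\Phi$ with $\Phi:S\to\CC$ univalent and $F$ meromorphic in $\CC$. The restriction of $\Phi$ to $\Delta_1\subset S_0$ is a branch $g$ of $F^{-1}$. As $C$ has positive length, Gross's theorem gives $\zeta\in C$ such that $g$ continues to a convex neighborhood of $[0,2\zeta]$. This neighborhood contains $[0,c_j]$ for some $j$, because the points $\zeta_j$ accumulate at $\zeta$. By analytic continuation, $g=\Phi$ on $[0,c_j)$, and so $g(c_j)=\Phi(\widetilde c_j)$ is a critical point of $F$. This contradicts the identity $F(g(w))=w$.
\end{proof}

\section{Continuous functions and closed singular sets}

In several natural classes all of the relevant sheets are tame, and Theorem \ref{MainThm} becomes a necessary and sufficient condition. One example is the class of meromorphic functions whose cluster set at $\TT$ has area zero, since for a sheet $U$ over $B$ the set $\partial f(U)\cap B$ is contained in that cluster set. In the disk algebra the condition takes a simpler form.

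Say that $f$ is \textit{locally univalent at} $\zeta\in\TT$ if it is injective on
$$J_\delta:=\{z\in\DD:|z-\zeta|<\delta\}$$
for some $\delta>0$.

\begin{theorem}
\label{ThmAlgebra}
Let $f$ be non-constant, holomorphic on $\DD$ and continuous on $\overline\DD$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $f$ has a meromorphic conformal model.
\item $f=F\circ\phi$, where $\phi$ is univalent and $F$ is an entire function with no zeros outside $\phi(\DD)$.
\item $f$ is locally univalent at quasi-every point of $\TT$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). If the radius to $\zeta$ ends in a sheet, then by continuity that sheet contains some $J_\delta$. So (i) implies (iii), by Theorem \ref{MainThm}(i).

Now suppose that $f$ is injective on $J_\delta$. Since $f$ is open, it omits the value $f(\zeta)$ there. By the F. and M. Riesz theorem, the subset of $\TT$ on which $f=f(\zeta)$ has length zero. After decreasing $\delta$, we may thus assume that $f\ne f(\zeta)$ on $\overline\DD\cap\{|z-\zeta|=\delta\}$. For a small disk $B$ about $f(\zeta)$, the component $U$ of $f^{-1}(B)$ containing a tail of the radius then lies in $J_\delta$. Hence $U$ is a sheet, and $f(U)$ is a component of $f(J_\delta)\cap B$. The complement of $f(J_\delta)$ is locally connected, by Carath\'eodory's continuity theorem \cite[Theorem 2.1]{POM}. So $U$ is tame by Lemma \ref{LemTame}, and (iii) implies (ii) by Theorem \ref{MainThm}(ii).
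\end{proof}

We conclude by determining exactly how much of the circle can be exempted from the hypothesis of Theorem \ref{ThmLS}, once polynomials are replaced by entire functions.

\begin{theorem}
Let $E\subset\TT$ be closed. Then every function holomorphic near $\overline\DD\setminus E$ has an entire conformal model on $\DD$ if and only if $E$ has logarithmic capacity zero. In that case, every non-constant function meromorphic near $\overline\DD\setminus E$ has a model whose zeros and poles all lie in $\phi(\DD)$.
\end{theorem}

\begin{proof}
Suppose that $\cpc E=0$, and let $f$ be non-constant and meromorphic near $\overline\DD\setminus E$. All but countably many $\zeta\in\TT\setminus E$ are neither poles nor critical points. The radius to such a point ends in a sheet whose image is bounded by analytic arcs, and this sheet is tame. So Theorem \ref{MainThm}(ii) applies.

Conversely, suppose that $\cpc E>0$. Take a Blaschke product whose zeros accumulate precisely on $E$, and let $f$ be its primitive. Then $f$ is continuous on $\overline\DD$ and continues analytically across $\TT\setminus E$. Its critical points accumulate at every point of $E$, so it is not locally univalent there. By Theorem \ref{ThmAlgebra}, it has no conformal model.
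\end{proof}

\bibliographystyle{amsplain}

\begin{thebibliography}{99}

\bibitem{AH}
D.R. Adams and L.I. Hedberg,
\textsl{Function spaces and potential theory},
Springer-Verlag, Berlin,
1996.

\bibitem{BIS1}
C.J. Bishop,
Conformal welding and Koebe's theorem,
\textsl{Ann. of Math.},
\textbf{166} (2007),
613--656.

\bibitem{BIS2}
C.J. Bishop,
Models for the Eremenko--Lyubich class,
\textsl{J. Lond. Math. Soc.},
\textbf{92} (2015),
202--221.

\bibitem{EKS}
P. Ebenfelt, D. Khavinson and H.S. Shapiro,
Two-dimensional shapes and lemniscates,
\textsl{Contemp. Math.},
\textbf{553} (2011),
45--59.

\bibitem{EKMR}
O. El-Fallah, K. Kellay, J. Mashreghi and T. Ransford,
\textsl{A primer on the Dirichlet space},
Cambridge University Press, Cambridge,
2014.

\bibitem{FUG}
B. Fuglede,
Extremal length and functional completion,
\textsl{Acta Math.},
\textbf{98} (1957),
171--219.

\bibitem{GRO}
W. Gross,
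\"Uber die Singularit\"aten analytischer Funktionen,
\textsl{Monatsh. Math. Phys.},
\textbf{29} (1918),
3--47.

\bibitem{POM}
Ch. Pommerenke,
\textsl{Boundary behaviour of conformal maps},
Springer-Verlag, Berlin,
1992.

\bibitem{REM}
R. Remmert,
\textsl{Classical topics in complex function theory},
Springer-Verlag, New York,
1998.

\bibitem{RI}
T. Richards,
Conformal equivalence of analytic functions on compact sets,
arXiv:1505.02671.

\bibitem{RIS}
T. Richards,
Some recent results on the geometry of complex polynomials: the Gauss--Lucas theorem, polynomial lemniscates, shape analysis, and conformal equivalence,
arXiv:1910.01159.

\bibitem{RY}
T. Richards and M. Younsi,
Conformal models and fingerprints of pseudo-lemniscates,
arXiv:1506.05061.

\end{thebibliography}

\end{document}
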